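\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}

\title{Sub-quadratic estimation in the Darcy inverse problem\\ via linear moment equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recovering the conductivity $f$ in $\nabla\cdot(f\nabla u)=g$ from $N$ noisy samples of $u$ is a non-linear problem with a non-convex likelihood. S.~Wang recently proved that, for $f\in H^\alpha$, mean squared error $N^{-(2\alpha-2)/(2\alpha+2+d)}$ is nevertheless attainable in sub-quadratic time. We give a short proof of this theorem under the same hypotheses. Two integrations by parts turn the PDE into linear equations for $f$ whose coefficients are expectations of observed quantities. We replace these by sample means and solve one ridge regression. The solution $u$ is never estimated, and the only probabilistic input is the fourth moment of a sample mean. The runtime bound is $O(N^{1+d/(2\alpha+2+d)})$, which is always $o(N^{3/2})$.
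\end{abstract}

\section{Main ideas and overview}

The Darcy model is a standard test case for statistical and computational guarantees in non-linear inverse problems \cite{NVW,Wang}. Let $\cO\subset\R^d$, $d\ge1$, be a smooth bounded domain, and let $g\in C^\infty(\bar\cO)$ be a known source with $g\ge g_{\min}>0$. For a positive conductivity $f$, let $u_f$ solve
\begin{equation}\label{darcy}
\nabla\cdot(f\nabla u_f)=g\ \text{ in }\cO,\qquad u_f=0\ \text{ on }\partial\cO .
\end{equation}
The data are $(Y_i,X_i)_{i=1}^N$, where
\begin{equation}\label{data}
Y_i=u_{f_0}(X_i)+\varepsilon_i,\qquad X_i\sim\mathrm{Unif}(\cO),\quad\varepsilon_i\sim N(0,1),
\end{equation}
with all $X_i,\varepsilon_i$ independent. The unknown $f_0$ belongs to
\[
\cF=\{f\in H^\alpha(\cO):\ f\ge f_{\min},\ \|f\|_{H^\alpha}\le R\}.
\]
Since $f\mapsto u_f$ is non-linear, least squares leads to a non-convex problem. Wang \cite{Wang} showed that the rate known for penalized least squares \cite{NVW} can be attained in deterministic sub-quadratic time. The purpose of this paper is to prove that result by elementary means.

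\subsection{Linear moment equations}

Multiply \eqref{darcy} by a smooth function $\varphi$ which vanishes on $\partial\cO$, and integrate by parts twice. No boundary terms appear, because $u_{f_0}$ vanishes on $\partial\cO$ too. As the design is uniform, the resulting identity reads
\begin{equation}\label{moment}
\E\big[Y_1\,\nabla\cdot(f_0\nabla\varphi)(X_1)\big]=\E\big[g(X_1)\varphi(X_1)\big].
\end{equation}
This equation is exact and linear in $f_0$, and no derivative falls on the data. It suggests the following procedure.

\medskip\noindent\emph{Method: ridge regression on empirical moments.} For finitely many test functions $\varphi_k$, minimize over a space of trigonometric polynomials $f$ the quadratic function
\[
\sum_k\Big(\frac1N\sum_{i=1}^N\big[Y_i\,\nabla\cdot(f\nabla\varphi_k)(X_i)-g(X_i)\varphi_k(X_i)\big]\Big)^2+\nu^2\|f\|^2_{H^\alpha(\T^d)} .
\]

\subsection{The runtime theorem for the Darcy model}

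The following is the main theorem of \cite[Section 1.2]{Wang}, with a smaller runtime exponent.

\begin{thm}\label{main}
Let $\alpha>d/2+1$ be an integer and let $f_{\min},R>0$. In the model \eqref{darcy}--\eqref{data} there are estimators $\hat f_N$ and a constant $C$ such that, for all $N\ge1$,
\[
\sup_{f_0\in\cF}\E_{f_0}\|\hat f_N-f_0\|_{L^2(\cO)}^2\le C\,N^{-\frac{2\alpha-2}{2\alpha+2+d}} .
\]
For every data set, $\hat f_N$ is computed by a deterministic algorithm in $O(N^\gamma)$ operations, where
\[
\gamma=1+\frac{d}{2\alpha+2+d}<\frac32 .
\]
\end{thm}

The estimator is defined in \eqref{estimator}, and the computation model in Remark \ref{model}. Appendices \ref{app-pde} and \ref{app-proof} contain the whole proof.

The rate arises as follows. Truncating $f_0$ at frequency $m$ leaves a residual of order $m^{1-\alpha}$, since \eqref{darcy} involves one derivative of $f$. There are about $m^d$ equations, each with noise of order $m^2/\sqrt N$. Balancing $m^{2-2\alpha}$ against $m^{d+4}/N$ gives the theorem, provided that finitely many residuals control the error in $f$. Lemma \ref{stab} shows that they do.

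\subsection{Discussion and comparison with related literature}

\subsubsection{Two-step estimators}
The estimator of \cite{Wang} first fits $u_{f_0}$ by penalized least squares, and then inserts the fit into a penalized residual of the PDE. Its analysis uses wavelet frames on $\cO$, a general theorem on M-estimators proved by chaining and peeling, and a uniform comparison of empirical and $L^2$ norms. It also needs $H^{\alpha+1}$ regularity of $u_{f_0}$ and interpolation, to bound the $H^2$ error which enters a `generalized stability' estimate. Here Lemma \ref{stab} takes the place of that estimate, and none of the other tools is needed. We retain from \cite{Wang} the idea of minimizing a residual which is linear in $f$ without any positivity constraint, the size of the Sobolev penalty, and the comparison of the minimizer with a truncation of $f_0$. The runtime exponent in \cite{Wang} is $1+2d/(2\alpha+2+d)$; it comes from dense linear algebra and is not optimized there.

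A Bayesian two-step method, which recovers $\Delta u_{f_0}$ first, is studied in \cite{KSV}. We make no claim of minimax optimality; see \cite{LCH} and the work of Rei\ss\ and Wang discussed there for recent results in that direction.

\subsubsection{Weak formulations and noisy operators}
Moving derivatives from the data onto test functions is the classical method of modulating functions, due to Shinbrot \cite{Shinbrot}. It has been applied to variable coefficients in one space dimension \cite{AL} and to equation discovery \cite{MB}, and a statistical theory for parametric ODEs is given in \cite{BCA}. In our setting it produces a linear inverse problem with a noisy operator, of the general kind studied in \cite{HR}. What we add is the observation that this device yields the full theorem of \cite{Wang}, together with the stability bound for finitely many equations which this requires.

\subsubsection{Stability estimates}
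Identity \eqref{energy} below adapts an argument of Bonito, Cohen, DeVore, Petrova and Welper \cite[Sections 2 and 3.1]{BCDPW}, who test the equation with $hu_f/f$ and prove positivity of the resulting weight. We replace their factor $u_f$ by an explicit smooth function. This keeps the test function in $H^\alpha$ while using only $C^2$ bounds on $u_f$.

\subsection*{Some notation}
After a translation and a dilation, which affect only $g$, $R$ and the constants, we may assume that $\bar\cO\subset(0,2\pi)^d$. We view $\cO$ as a subset of $\T^d=(\R/2\pi\Z)^d$. Both $\cO$ and $\T^d$ carry their uniform probability measures. The $L^2(\cO)$ inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, so that $\langle v,w\rangle=\E[v(X_1)w(X_1)]$. Function spaces are over $\cO$ unless indicated, and $|\cdot|$ is the Euclidean norm.

We fix a defining function of the domain, that is,
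\[
\rho\in C^\infty(\bar\cO),\qquad \rho>0\text{ in }\cO,\qquad \rho=0\text{ and }\nabla\rho\ne0\text{ on }\partial\cO .
\]
One may take the distance to $\partial\cO$, smoothed away from the boundary. Any such function satisfies $\mathrm{dist}(x,\partial\cO)\lesssim\rho(x)$. Here and below, constants depend only on $d,\cO,\rho,g,\alpha,f_{\min},R$.

\section{Main results for the Darcy model}\label{sec-results}

\begin{rem}[Computation model]\label{model}
As in \cite[Section 2.2]{Wang}, we count arithmetic operations on real numbers, point values of basis functions are available, and the output is the coefficient vector of $\hat f_N$. Our basis consists of sines and cosines. The source and the domain enter only through the values of $g,\rho,\nabla\rho,\Delta\rho$ at the design points. In \cite{Wang} they enter through a wavelet frame adapted to $\cO$ and through precomputed coefficients of known functions. Section \ref{sec-further} shows that precomputed coefficients suffice here as well.
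\end{rem}

\subsection{Preliminaries}
We use three textbook facts.
\begin{itemize}
\item[(F1)] Since $\alpha>d/2+1$, the space $H^\alpha$ embeds into $C^{1,\eta}(\bar\cO)$ for some $\eta>0$. Moreover $\|vw\|_{H^\alpha}\lesssim\|v\|_{H^\alpha}\|w\|_{H^\alpha}$, and $\|1/f\|_{H^\alpha}\lesssim1$ for $f\in\cF$. These are the Sobolev embedding and Moser's estimates \cite[Chapter 13]{Taylor}.
\item[(F2)] For $f\in\cF$ we have $u_f\in C^2(\bar\cO)$ and $\|u_f\|_{C^2}\lesssim1$. If $v\in C^2(\bar\cO)$ vanishes on $\partial\cO$ and $\nabla\cdot(f\nabla v)\ge0$, then $v\le0$. These are the Schauder estimate and the weak maximum principle \cite[Theorems 3.1, 3.7, 6.6, 6.14]{GT}; for $d=1$ they follow by integration.
\item[(F3)] There is a linear extension operator $\cE$, with $(\cE h)|_\cO=h$, which is bounded from $H^s(\cO)$ to $H^s(\T^d)$ for every integer $s\ge0$. This is Stein's operator \cite[Chapter VI, Theorem 5]{Stein} followed by a smooth cut-off.
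\end{itemize}

The Hartley functions $e_k(x)=\cos(k\cdot x)+\sin(k\cdot x)$, $k\in\Z^d$, form an orthonormal basis of $L^2(\T^d)$, and
\[
\Big\|\sum_k\theta_ke_k\Big\|^2_{H^s(\T^d)}\simeq|\theta|_s^2:=\sum_k(1+|k|^2)^s\theta_k^2 .
\]
Set
\[
m=\big\lceil N^{\frac1{2\alpha+2+d}}\big\rceil,\qquad \nu=m^{1-\alpha},\qquad K=\{k\in\Z^d:|k|\le m\},\qquad p=\#K\lesssim m^d .
\]
The orthogonal projection $P$ of $L^2(\T^d)$ onto the span of $(e_k)_{k\in K}$ then satisfies
\begin{equation}\label{approx}
\|z-Pz\|_{H^1(\T^d)}\lesssim\nu\,\|z\|_{H^\alpha(\T^d)} .
\end{equation}

\subsection{Construction of $\hat f_N$}
For $\theta\in\R^K$ let $f_\theta=\sum_{l\in K}\theta_le_l$. Take the test functions $\varphi_k=\rho e_k$, and for $k,l\in K$ put
\[
\hat A_{kl}=\frac1N\sum_{i=1}^NY_i\,\nabla\cdot(e_l\nabla\varphi_k)(X_i),\qquad
\hat b_k=\frac1N\sum_{i=1}^Ng(X_i)\varphi_k(X_i).
\]
With $\Lambda=\mathrm{diag}(1+|k|^2:k\in K)$, the estimator is
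\begin{equation}\label{estimator}
\hat f_N=f_{\hat\theta},\qquad
\hat\theta=\mathop{\rm argmin}_{\theta\in\R^K}\big\{|\hat A\theta-\hat b|^2+\nu^2|\theta|_\alpha^2\big\}
=(\hat A^\top\hat A+\nu^2\Lambda^\alpha)^{-1}\hat A^\top\hat b .
\end{equation}
It does not depend on $f_{\min}$ or $R$.

\subsection{Stability from finitely many equations}
From now on fix $f_0\in\cF$ and write $u=u_{f_0}$. For $h\in H^\alpha$ define
\[
Th=\big(\langle\nabla\cdot(h\nabla u),\varphi_k\rangle\big)_{k\in K}\in\R^K .
\]
Since $u$ and $\varphi_k$ vanish on $\partial\cO$, we have
$\langle u,\nabla\cdot(h\nabla\varphi_k)\rangle=-\langle h\nabla u,\nabla\varphi_k\rangle=(Th)_k$.
Also $\langle g,\varphi_k\rangle=(Tf_0)_k$ by \eqref{darcy}. Hence $A=\E\hat A$ and $b=\E\hat b$ satisfy
\begin{equation}\label{unbiased}
A\theta-b=T(f_\theta-f_0)\qquad\text{for all }\theta\in\R^K .
\end{equation}
The next lemma compares this expected residual with the error $f_\theta-f_0$.

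\begin{lem}\label{stab}
For all $N\ge1$, $f_0\in\cF$ and $h\in H^\alpha$,
\[
|Th|\lesssim\|h\|_{H^1}\qquad\text{and}\qquad\|h\|\lesssim|Th|+\nu\|h\|_{H^\alpha}.
\]
\end{lem}

\section{Further remarks}\label{sec-further}

Neither remark is used in the appendices.

\subsubsection*{Precomputed coefficients}
Let $r$ be any of the smooth functions $g,\rho,\partial_1\rho,\dots,\partial_d\rho,\Delta\rho$. Then $\|r-P\cE r\|_{L^\infty(\cO)}$ decays faster than any power of $m$, so it is $O(N^{-1/2})$. Given the $p$ coefficients of $P\cE r$, its values at all design points cost $O(Np)$ operations. Using them instead of $r(X_i)$ in $\hat b$ and in \eqref{expand} changes each entry of $\hat A,\hat b$ by at most a constant times $m^2N^{-3/2}\sum_i(1+|Y_i|)$. Thus \eqref{entry} remains true with the same $A$ and $b$. The proof uses nothing else about $\hat A$ and $\hat b$, so Theorem \ref{main} holds for this version too.

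\subsubsection*{The forward problem}
Section 2.2 of \cite{Wang} also estimates $u$, with mean squared error $N^{-(2\alpha+2)/(2\alpha+2+d)}$. An ordinary projection estimator does this. Write $\Delta u=(g-\nabla f_0\cdot\nabla u)/f_0$. Since $\alpha-1>d/2$, multiplication maps $H^{\alpha-1}\times H^s$ boundedly into $H^s$ for $s=0,\dots,\alpha-1$. For these $s$, regularity for the Dirichlet Laplacian \cite[Theorem 8.13]{GT} gives
\[
\|u\|_{H^{s+2}}\lesssim\|u\|+\|\Delta u\|_{H^s}\lesssim1+\|u\|_{H^{s+1}},
\]
so $\|u\|_{H^{\alpha+1}}\lesssim1$ by induction. Orthonormalize $(e_k)_{k\in K}$ in $L^2(\cO)$ to obtain $\psi_1,\dots,\psi_p$, and let $\hat u_N=\sum_j\big(N^{-1}\sum_iY_i\psi_j(X_i)\big)\psi_j$. Its mean is the orthogonal projection of $u$ onto their span, so
\[
\E\|\hat u_N-u\|^2\le\|u-P\cE u\|^2+(1+\|u\|_\infty^2)\frac pN\lesssim N^{-\frac{2\alpha+2}{2\alpha+2+d}} .
\]
Given the inner products $\langle e_k,e_l\rangle$, as in the model of \cite{Wang}, the cost is $O(Np+p^3)=O(N^\gamma)$.

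\appendix

\section{The PDE estimate: proof of Lemma \ref{stab}}\label{app-pde}

Up to a constant factor, the entries of $Th$ are coefficients in the basis $(e_k)$ of the function $\rho\nabla\cdot(h\nabla u)$, extended by zero to $\T^d$. Bessel's inequality and $\|u\|_{C^2}\lesssim1$ therefore give the first bound. We prove the second.

\paragraph{Step 1: An energy identity.}
Put $V=f_0\nabla u$ and $q=h/f_0$, both of class $C^1(\bar\cO)$. Then $\nabla\cdot V=g$ and $\nabla\cdot(h\nabla u)=qg+V\cdot\nabla q$. For any smooth $\chi$ vanishing on $\partial\cO$, integration by parts gives
\begin{equation}\label{energy}
\langle\nabla\cdot(h\nabla u),\chi q\rangle
=\langle\chi g,q^2\rangle+\tfrac12\langle\chi V,\nabla(q^2)\rangle
=\tfrac12\langle\chi g-V\cdot\nabla\chi,\,q^2\rangle .
\end{equation}

\paragraph{Step 2: A positive weight.}
Since $|\nabla\cdot(f_0\nabla\rho)|\lesssim1$ and $g\ge g_{\min}$, there is a constant $c>0$ with $\nabla\cdot(f_0\nabla(u+c\rho))\ge0$. By (F2), $u+c\rho\le0$. On $\partial\cO$ this function vanishes and $\nabla\rho$ points inwards, so $\nabla(u+c\rho)\cdot\nabla\rho\le0$ there. Hence
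\[
-V\cdot\nabla\rho\ \ge\ a:=cf_{\min}\min_{\partial\cO}|\nabla\rho|^2>0\qquad\text{on }\partial\cO .
\]
We have $\|V\cdot\nabla\rho\|_{C^1}\lesssim1$ and $\mathrm{dist}(\cdot,\partial\cO)\lesssim\rho$. Comparing each point with a nearest boundary point, we get $-V\cdot\nabla\rho\ge a-M\rho$ on $\cO$ for a constant $M>0$.

Choose $\chi=\rho/(\rho+\delta)$ with $\delta=2ag_{\min}/M^2$. Then $\nabla\chi=\delta\nabla\rho/(\rho+\delta)^2$, and
\begin{align*}
(\rho+\delta)^2(\chi g-V\cdot\nabla\chi)&=\rho(\rho+\delta)g-\delta V\cdot\nabla\rho\\
&\ge g_{\min}\rho^2-\delta M\rho+\delta a\ \ge\ \delta a-\frac{\delta^2M^2}{4g_{\min}}=\frac{\delta a}2 .
\end{align*}
So the weight in \eqref{energy} is bounded below by a positive constant. Write $\chi q=\rho w$, where $w=h/((\rho+\delta)f_0)$. By \eqref{energy} and (F1),
\begin{equation}\label{coercive}
\|h\|^2\lesssim\langle\nabla\cdot(h\nabla u),\rho w\rangle,\qquad\|w\|\lesssim\|h\|,\qquad\|w\|_{H^\alpha}\lesssim\|h\|_{H^\alpha}.
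\end{equation}

\paragraph{Step 3: Truncation of the test function.}
Let $z=\cE w=\sum_kz_ke_k$. On $\cO$ we have $\rho w=\sum_{k\in K}z_k\varphi_k+\rho(z-Pz)$. Insert this into \eqref{coercive} and integrate the last term by parts:
\begin{align*}
\|h\|^2&\lesssim\sum_{k\in K}z_k(Th)_k-\big\langle h\nabla u,\nabla\big(\rho(z-Pz)\big)\big\rangle\\
&\lesssim\|z\|_{L^2(\T^d)}|Th|+\|h\|\,\|z-Pz\|_{H^1(\T^d)}\\
&\lesssim\|h\|\big(|Th|+\nu\|h\|_{H^\alpha}\big).
\end{align*}
The last line uses \eqref{approx}, (F3) with $s=0$ and $s=\alpha$, and the bounds on $w$ in \eqref{coercive}. The lemma follows. \qed

\section{Proof of Theorem \ref{main}}\label{app-proof}

\paragraph{Step 1: The sampling error.}
Each entry of $\hat A$ and $\hat b$ is a mean of $N$ i.i.d.\ variables, the $i$th of which is bounded in absolute value by a constant times $m^2(1+|\varepsilon_i|)$. For centred i.i.d.\ variables $W_i$, expanding the fourth power gives $\E(N^{-1}\sum_iW_i)^4\le3N^{-2}\E W_1^4$. Thus, for $k,l\in K$,
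\begin{equation}\label{entry}
\E(\hat A_{kl}-A_{kl})^4+\E(\hat b_k-b_k)^4\lesssim m^8/N^2 .
\end{equation}
Define $\xi\ge0$ by
\[
\xi^2=\sum_{k\in K}(\hat b_k-b_k)^2+\sum_{k,l\in K}(1+|l|^2)^{-\alpha}(\hat A_{kl}-A_{kl})^2 .
\]
Since $\sum_{l\in\Z^d}(1+|l|^2)^{-\alpha}<\infty$, Minkowski's inequality and the choice of $m$ give
\begin{equation}\label{noise}
(\E\xi^4)^{1/2}\lesssim m^{d+4}/N\lesssim\nu^2 .
\end{equation}
By \eqref{unbiased} and the Cauchy--Schwarz inequality,
\begin{equation}\label{perturb}
\big|(\hat A\theta-\hat b)-T(f_\theta-f_0)\big|\le\xi\,(1+|\theta|_\alpha)\qquad\text{for all }\theta\in\R^K .
\end{equation}

\paragraph{Step 2: Convergence of $\hat f_N$.}
Define $\theta^*\in\R^K$ by $f_{\theta^*}=P\cE f_0$. By (F3) and \eqref{approx}, $|\theta^*|_\alpha\lesssim1$ and $\|f_{\theta^*}-f_0\|_{H^1}\lesssim\nu$. The first bound of Lemma \ref{stab} and \eqref{perturb} give $|\hat A\theta^*-\hat b|\lesssim\nu+\xi$. Because $\hat\theta$ is the minimizer in \eqref{estimator},
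\[
|\hat A\hat\theta-\hat b|+\nu|\hat\theta|_\alpha\lesssim\nu+\xi .
\]
Now apply the second bound of Lemma \ref{stab} to $h=\hat f_N-f_0$, for which $\|h\|_{H^\alpha}\lesssim1+|\hat\theta|_\alpha$. Using \eqref{perturb} at $\hat\theta$, we obtain
\[
\|\hat f_N-f_0\|\lesssim|\hat A\hat\theta-\hat b|+(\nu+\xi)(1+|\hat\theta|_\alpha)\lesssim\frac{(\nu+\xi)^2}{\nu}.
\]
Squaring and taking expectations, \eqref{noise} yields
\[
\E\|\hat f_N-f_0\|^2\lesssim\nu^2\le N^{-\frac{2\alpha-2}{2\alpha+2+d}},
\]
uniformly over $f_0\in\cF$ and $N\ge1$.

\paragraph{Step 3: Runtime.}
The product rule gives
\begin{equation}\label{expand}
\nabla\cdot(e_l\nabla\varphi_k)=e_le_k\,\Delta\rho+(2e_l\nabla e_k+e_k\nabla e_l)\cdot\nabla\rho+(e_l\Delta e_k+\nabla e_l\cdot\nabla e_k)\,\rho .
\end{equation}
Moreover $\nabla e_k=k\,e_{-k}$ and $2e_ke_l=e_{k-l}+e_{l-k}+e_{k+l}-e_{-k-l}$. Hence each $\hat A_{kl}$ is an explicit linear combination of a bounded number of the $O(p)$ sample means
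\[
\frac1N\sum_{i=1}^NY_i\,r(X_i)e_j(X_i),\qquad r\in\{\rho,\partial_1\rho,\dots,\partial_d\rho,\Delta\rho\},\quad|j|\le2m .
\]
These means and $\hat b$ cost $O(Np)$ operations. The matrix inverted in \eqref{estimator} is positive definite for every data set, and forming and solving the system costs $O(p^3)$. Finally $p\lesssim N^{d/(2\alpha+2+d)}$, and this exponent is less than $1/2$. The total cost is therefore $O(Np)=O(N^\gamma)$, with $\gamma<3/2$. \qed

\end{document}
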